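# A short proof of the Măntoiu–Ruzhansky theorem on flat coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu and Ruzhansky showed that, on a nilpotent Lie group with flat coadjoint orbits, the group Fourier transform is obtained from the Euclidean one by restricting to the orbits and applying the Weyl–Pedersen quantization. They also gave the inverse formula. We prove their theorem using only Euclidean Fourier analysis and the standard facts needed to state it. No property of Pedersen's calculus is assumed. The main step is a one-page induction, valid for every orbit, that computes the kernel of a quantized operator one Fourier transform at a time.

## 1. The theorem

Let $G$ be a connected, simply connected nilpotent Lie group, with Lie algebra $\mathfrak g$, and let $\mathfrak z$ be the centre of $\mathfrak g$. Polynomials, Schwartz functions and Haar measure on $G$ are defined in exponential coordinates. Fix a Jordan–Hölder basis $(E_j)$, so that
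$$[\mathfrak g,E_j]\subset\mathfrak g_{<j}:=\operatorname{span}\{E_a:a<j\}.$$
Define $\mathfrak g_{\le j}$ similarly, and put $G_{<j}=\exp\mathfrak g_{<j}$.

For $\ell\in\mathfrak g^*$, let $\Omega$ be its coadjoint orbit, let $\sigma(X,Y)=\ell([X,Y])$, and let $\mathfrak r$ be the radical of $\sigma$. The *jump indices* and the *predual* of $\Omega$ are
$$J=\{j:E_j\notin\mathfrak g_{<j}+\mathfrak r\},\qquad \omega=\operatorname{span}\{E_j:j\in J\}.$$
Thus $j\notin J$ exactly when $j$ is the leading (highest) index of some vector in $\mathfrak r$. It follows that $\mathfrak g=\mathfrak r\oplus\omega$ and that $|J|=2d$ is even. Put
$$P=\big|\det\big(\sigma(E_a,E_b)\big)_{a,b\in J}\big|^{1/2},\qquad c=(2\pi)^{-d}P,$$
with $P=1$ if $d=0$. The orbit is *flat* if $\mathfrak r=\mathfrak z$. The group is *admissible* if it has a flat orbit.

The statement rests on three standard facts. They are the only results of representation theory that we import, apart from induction in stages.

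**(A) Kirillov's construction** ([Ki], [CG, §2.2]). A *polarization* of $\ell$ is a subalgebra $\mathfrak m$ that is $\sigma$-isotropic and has dimension $\frac12(\dim\mathfrak g+\dim\mathfrak r)$. Polarizations exist and contain $\mathfrak r$. Let $\xi$ be the induced representation, acting by right translation on functions with $f(\exp(M)g)=e^{i\ell(M)}f(g)$ for $M\in\mathfrak m$. Its class depends only on $\Omega$, and $\Omega\mapsto\xi$ is a bijection from the orbits onto $\widehat G$.

We write $\Omega_\xi,\omega_\xi,\dots$ when needed, and call $\xi$ flat if $\Omega_\xi$ is flat. The definition gives at once
$$\xi(\exp Z)=e^{i\ell(Z)}\,\mathrm{Id}\quad\text{if $Z$ lies in an ideal of $\mathfrak g$ contained in $\mathfrak r$,}\tag{1}$$
because then $\operatorname{Ad}_gZ\in\mathfrak m$ and $\ell(\operatorname{Ad}_gZ)=\ell(Z)$ for all $g$.

**(B) Coordinates on an orbit** ([CG, §§3.1, 4.3]; see also [BB1, §3.1]). The restriction map $\Omega\to\omega^*$ is a bijection with polynomial inverse. It carries invariant measures to Lebesgue measures.

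This defines $\mathcal S(\Omega)$, and shows that $B|_\Omega\in\mathcal S(\Omega)$ for $B\in\mathcal S(\mathfrak g^*)$. Let $\gamma$ be the canonical measure on $\Omega$, which is $(2\pi)^{-d}$ times the symplectic volume. The Fourier transform $\mathsf F:\mathcal S(\Omega)\to\mathcal S(\omega)$ and its inverse are
$$\mathsf F\Psi(Y)=\int_\Omega e^{-i\eta(Y)}\Psi(\eta)\,d\gamma(\eta),\qquad \mathsf F^{-1}\psi(\eta)=\int_\omega e^{i\eta(Y)}\psi(Y)\,d\lambda(Y).$$
The dual measure is $d\lambda=c\,dx$ in the coordinates $Y=\sum_{j\in J}x_jE_j$. Indeed, the tangent vectors $\operatorname{ad}^*(E_j)\ell$, $j\in J$, span symplectic volume $P$, while their restrictions to $\omega$ span coordinate volume $P^2$. So $\gamma$ has density $(2\pi)^{-d}P^{-1}$ on $\omega^*$.

The *Weyl–Pedersen quantization* is
$$\mathsf{Ped}_\xi=\mathsf{Dep}_\xi\circ\mathsf F,\qquad \mathsf{Dep}_\xi(\psi)=\int_\omega\psi(Y)\,\xi(\exp Y)\,d\lambda(Y).$$
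The space $\mathbb B(\mathcal H_\xi)^\infty$ of *smooth operators* consists of the Hilbert–Schmidt operators $T$ for which $(g,h)\mapsto\xi(g)T\xi(h)^*$ is smooth in the Hilbert–Schmidt norm.

**(C) The abstract Plancherel theorem** ([Di, §18.8]). The transform
$$\widehat u(\xi)=\int_G u(g)\,\xi(g)^*\,dg\tag{2}$$
extends to a unitary map from $L^2(G)$ onto the direct integral, with respect to Plancherel measure, of the spaces of Hilbert–Schmidt operators on $\mathcal H_\xi$.

Let $\mathscr S(\widehat G)$ be the image of $\mathcal S(G)$ in this direct integral. Define the bijection $\mathscr W:\mathcal S(\mathfrak g^*)\to\mathscr S(\widehat G)$ by
$$\mathscr W(B)=\widehat u,\qquad\text{where}\quad B(\eta)=\int_{\mathfrak g}e^{-i\eta(X)}u(\exp X)\,dX.\tag{3}$$

**Theorem** ([MR, Theorem 3.3]). *Let $G$ be admissible.*

*(i) For $B\in\mathcal S(\mathfrak g^*)$ put $b(\xi)=\mathsf{Ped}_\xi(B|_{\Omega_\xi})$. Then $b(\xi)\in\mathbb B(\mathcal H_\xi)^\infty$ for every $\xi\in\widehat G$, and $b=\mathscr W(B)$ in $\mathscr S(\widehat G)$. At every flat $\xi$, the operator $b(\xi)$ equals the integral (2).*

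*(ii) Conversely, each $b\in\mathscr S(\widehat G)$ is represented by a unique family of the form in (i). For every $\xi\in\widehat G$ and every $\eta\in\Omega_\xi$, this family satisfies*
$$[\mathscr W^{-1}b](\eta)=\int_{\omega_\xi}e^{i\eta(Y)}\operatorname{Tr}\big[b(\xi)\,\xi(\exp Y)^*\big]\,d\lambda_\xi(Y).\tag{4}$$

Elements of a direct integral are defined only almost everywhere, so the words "every $\xi$" in (ii) require a choice of representative. The choice is left implicit in [MR]. The two natural candidates, the family in (i) and the integral (2), agree at all flat $\xi$. Section 6 shows that the statement is false if the integral (2) is used at all the remaining $\xi$ as well.

## 2. Previous proofs, and what is new

The proof of (i) in [MR] compares the inverse Fourier transforms of the two sides. It uses:

- operator bounds of Beltiță and Beltiță [BB2];
- a pointwise inversion theorem for the group Fourier transform;
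- the disintegration of Lebesgue measure on $\mathfrak g^*$ into orbital measures;
- the Moore–Wolf theorem [MW] that almost every $\xi$ is flat;
- Pedersen's trace formula [Pe3, Theorem 2.1.1 and Lemma 4.1.2].

The smoothness of $b(\xi)$ and part (ii) use Pedersen's isomorphism and inversion theorems [Pe3, Theorems 2.2.7 and 4.1.4]. Part (ii) also uses a theorem of Howe [Ho, Theorem 3.4].

The shortest earlier route that I know is partly indicated in [MR]. It quotes [Pe3, Theorem 4.2.1] for the identity at flat $\xi$, then [MW], then Pedersen's isomorphism and inversion theorems. This leaves the real work in [Pe3], which in turn builds on Pedersen's papers on the enveloping algebra [Pe1, Pe2]. My description and numbering of Pedersen's results follow [MR] and the survey [BB1].

The proof below assumes none of these results. Its new ingredient is Lemma 3, which replaces Pedersen's theory by a single induction with no case distinctions. The reduction to a subgroup of codimension one is Kirillov's [Ki]. The obstacle to using it here is that it does not preserve the parametrization $Y\mapsto\exp Y$ of the predual. We therefore allow all *triangular* polynomial parametrizations, depending on parameters. This class is preserved, and the inductive step becomes a one-variable Fourier transform. I have not found this argument in the literature.

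I claim no novelty for Lemmas 1 and 2. The first is Pedersen's identity for flat orbits, proved by the integration over the centre that is familiar from the Heisenberg group. The second is due to Moore and Wolf. Each takes a few lines, so both proofs are included.

## 3. Flat orbits

**Lemma 1.** *If $\xi$ is flat and $B,u$ are related by (3), then $\widehat u(\xi)=\mathsf{Ped}_\xi(B|_\Omega)$.*

*Proof.* With $h(X)=u(\exp(-X))$ we have
$$\widehat u(\xi)=\int_{\mathfrak g}h(X)\,\xi(\exp X)\,dX,\qquad B(\eta)=\int_{\mathfrak g}h(X)\,e^{i\eta(X)}\,dX.$$
Write $X=Y+Z\in\omega\oplus\mathfrak z$, normalize $dZ$ by $dX=d\lambda(Y)\,dZ$, and define $\psi\in\mathcal S(\omega)$ by
$$\psi(Y)=\int_{\mathfrak z}h(Y+Z)\,e^{i\ell(Z)}\,dZ.$$
By (1), $\xi(\exp(Y+Z))=e^{i\ell(Z)}\xi(\exp Y)$. Also $\eta(Z)=\ell(Z)$ for $\eta\in\Omega$. Integrating first in $Z$ therefore gives $\widehat u(\xi)=\mathsf{Dep}_\xi(\psi)$ and $B|_\Omega=\mathsf F^{-1}\psi$. ∎

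**Lemma 2.** *If $G$ is admissible, then almost every $\xi$ is flat.*

*Proof.* A flat orbit lies in $\ell+\mathfrak z^\perp$. It equals this set, since both project bijectively onto $\omega^*$. Hence flatness depends only on the central character $\ell|_{\mathfrak z}$. It fails exactly when the determinant of $\sigma$ on $\mathfrak g/\mathfrak z$ vanishes. So the non-flat central characters form the zero set $A\subset\mathfrak z^*$ of a nonzero polynomial, and $A$ is Lebesgue-null.

The regular representation of $G$ restricts on the centre to a multiple of the regular representation of the centre. Its spectral projection for $A$ is therefore zero. Under (C), this projection is multiplication by the indicator function of the set of non-flat $\xi$. ∎

## 4. The kernel lemma

In this section $G$ and $\ell$ are arbitrary. Let $(e_j)$ be the standard basis of $\mathbb R^J$. Call a polynomial map $\varphi:\mathbb R^J\times\mathbb R^N\to G$ *triangular* if
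$$\varphi(x+ye_j,p)\equiv\exp(yE_j)\,\varphi(x,p)\pmod{G_{<j}}\qquad(j\in J,\ y\in\mathbb R).\tag{5}$$
The variable $p\in\mathbb R^N$ is a parameter. Since $E_j$ is central modulo $\mathfrak g_{<j}$, the map $x\mapsto\exp\sum_{j\in J}x_jE_j$ is triangular. For the same reason, (5) is preserved when $\varphi$ is multiplied on either side by factors independent of $x_j$.

**Lemma 3.** *The representation $\xi$ has a realization on $L^2(\mathbb R^d)$ of the form*
$$(\xi(g)f)(t)=e^{i\alpha(g,t)}f(\beta(g,t)),\qquad\alpha,\beta\ \text{real polynomial maps},\tag{6}$$
*with the following property. For every $N\ge0$, every triangular $\varphi$ and every $\psi\in\mathcal S(\mathbb R^J\times\mathbb R^N)$, the operators*
$$T_p=\int_{\mathbb R^J}\psi(x,p)\,\xi(\varphi(x,p))\,dx$$
*have integral kernels $K(\cdot,\cdot,p)$ with $K\in\mathcal S(\mathbb R^d\times\mathbb R^d\times\mathbb R^N)$. The map $\psi\mapsto K$ is a bijection between these Schwartz spaces, and $c\,\|K\|_2^2=\|\psi\|_2^2$.*

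*Proof.* We use induction on $d$. If $d=0$, then $\xi$ is a character, $c=1$, and $K(p)=e^{i\ell(\log\varphi(p))}\psi(p)$. Now let $d>0$.

**Step 1: remove two jump indices.** Let $m=\min J$. Then $\mathfrak g_{<m}\subset\mathfrak r$ and $E_m\notin\mathfrak r$. Let $k$ be the least index with $\kappa:=\sigma(E_k,E_m)\ne0$, so that $k>m$. Put
$$\tau(X)=\sigma(X,E_m)/\kappa.$$
This functional vanishes on $\mathfrak g_{<k}+\mathfrak r$ and satisfies $\tau(E_k)=1$, so $k\in J$. It also vanishes on $[\mathfrak g,\mathfrak g]$, by the Jacobi identity and the inclusion $[\mathfrak g,E_m]\subset\mathfrak r$. We may thus regard $\tau$ as a homomorphism $G\to\mathbb R$. Let $G'=\exp\mathfrak g'$ be its kernel. Primes will denote the objects attached to $\ell'=\ell|_{\mathfrak g'}$.

The vectors $E_j'=E_j-\tau(E_j)E_k$, $j\ne k$, satisfy $E_j'\equiv E_j$ modulo $\mathfrak g_{<j}$. They form a Jordan–Hölder basis of $\mathfrak g'$, which we do not renumber, and $\mathfrak g'_{<j}=\mathfrak g'\cap\mathfrak g_{<j}$.

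Since $\mathfrak g'$ is the $\sigma$-orthogonal space of $E_m$, we have $\mathfrak r'=\mathfrak r\oplus\mathbb RE_m$. By dimension, the leading indices of $\mathfrak r'$ are those of $\mathfrak r$ together with $m$. Hence $J'=J\setminus\{m,k\}$ and $d'=d-1$.

The basis $E_m,E_k,(E'_j)_{j\in J'}$ of $\omega$ differs from $(E_j)_{j\in J}$ by a matrix of determinant $\pm1$. In this basis $E_m$ pairs under $\sigma$ only with $E_k$. Expanding the determinant gives $P=|\kappa|P'$, that is,
$$c=\frac{|\kappa|}{2\pi}\,c'.\tag{7}$$

**Step 2: realize $\xi$.** Since $\dim\mathfrak g'+\dim\mathfrak r'=\dim\mathfrak g+\dim\mathfrak r$, a polarization of $\ell'$ is also a polarization of $\ell$. Induction in stages gives $\xi=\operatorname{Ind}_{G'}^G\xi'$. Realize $\xi'$ by the inductive hypothesis and put $a_t=\exp(tE_k)$. Then $\xi$ acts on $L^2(\mathbb R;L^2(\mathbb R^{d-1}))$ by
$$(\xi(g)f)(t)=\xi'\big(a_t\,g\,a_{-t-\tau(g)}\big)\,f(t+\tau(g)).\tag{8}$$
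This has the form (6). Applying (1) to $\xi'$ and the ideal $\mathfrak g_{\le m}\subset\mathfrak r'$, we obtain
$$(\xi(\exp Z)f)(t)=e^{i\ell(\operatorname{Ad}_{a_t}Z)}f(t)=e^{i\ell(Z)+it\sigma(E_k,Z)}f(t)\qquad(Z\in\mathfrak g_{\le m}).\tag{9}$$
There are no higher powers of $t$, because $[E_k,Z]$ lies in the ideal $\mathfrak g_{<m}\subset\mathfrak r$.

**Step 3: compute the kernel.** Applying $\tau$ to (5) for $j\le k$ shows that $\tau(\varphi(x,p))=x_k+q$, where $q$ is a polynomial in $p$ and the $x_j$ with $j>k$. Substitute $x_k-q$ for $x_k$ in both $\varphi$ and $\psi$. This substitution has Jacobian $1$ and a polynomial inverse, so it preserves $T_p$, the Schwartz space and $\|\psi\|_2$. It also preserves (5), because for $j>k$ a change of $x_k$ does not affect $\varphi$ modulo $G_{<j}$. We may therefore assume that $\tau(\varphi(x,p))=x_k$.

Write $x=(y,v,w)$, where $y=x_m$, $v=x_k$ and $w\in\mathbb R^{J'}$. By (5),
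$$\varphi(y,v,w,p)=\exp(Z)\,\varphi(0,v,w,p),\qquad Z\in yE_m+\mathfrak g_{<m},$$
and $Z$ is polynomial in $(x,p)$. Thus $\theta:=\ell(Z)$ is a real polynomial and $\sigma(E_k,Z)=\kappa y$. By (8) and (9),
$$\big(\xi(\varphi(x,p))f\big)(t)=e^{i\theta(x,p)}\,e^{i\kappa yt}\,\xi'\big(a_t\,\varphi(0,v,w,p)\,a_{-t-v}\big)\,f(t+v).$$
Multiply by $\psi$, integrate in $x$, and put $s=t+v$. For $f\in C_c(\mathbb R;L^2(\mathbb R^{d-1}))$ the integral converges absolutely, and Fubini's theorem gives
$$(T_pf)(t)=\int_{\mathbb R}\Big[\int_{\mathbb R^{J'}}\psi'(w;t,s,p)\,\xi'\big(\varphi'(w;t,s,p)\big)\,dw\Big]f(s)\,ds,\tag{10}$$
where
$$\begin{aligned}
\varphi'(w;t,s,p)&=a_t\,\varphi(0,s-t,w,p)\,a_{-s},\\
\psi'(w;t,s,p)&=\int_{\mathbb R}e^{i\kappa yt}\,(e^{i\theta}\psi)(y,s-t,w,p)\,dy.
\end{aligned}$$

The polynomial map $\varphi'$ takes values in $G'$ and satisfies (5) for $j\in J'$. Since $E'_j\equiv E_j$ modulo $\mathfrak g_{<j}$ and $G'_{<j}=G'\cap G_{<j}$, it is triangular for $G'$, with parameter $(t,s,p)\in\mathbb R^{N+2}$.

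The map $\psi\mapsto\psi'$ consists of multiplication by $e^{i\theta}$, a one-variable Fourier transform and an invertible linear substitution. It is therefore a bijection of Schwartz spaces, and $\|\psi'\|_2^2=(2\pi/|\kappa|)\,\|\psi\|_2^2$.

By the inductive hypothesis, the bracket in (10) has a kernel $K'(t',s';t,s,p)$ that is Schwartz in all its variables. Moreover $\psi'\mapsto K'$ is bijective and $c'\|K'\|_2^2=\|\psi'\|_2^2$. By (10), the kernel of $T_p$ is
$$K\big((t,t'),(s,s'),p\big)=K'(t',s';t,s,p).$$
So $\psi\mapsto K$ is a bijection of Schwartz spaces, and (7) gives $c\|K\|_2^2=\|\psi\|_2^2$. ∎

## 5. Proof of the theorem

Fix any $\xi\in\widehat G$ and any $\psi\in\mathcal S(\omega)$, and put $T=\mathsf{Dep}_\xi(\psi)$. Apply Lemma 3 with $N=0$ and $\varphi(x)=\exp\sum_{j\in J}x_jE_j$. Since $d\lambda=c\,dx$, the operator $T$ has the Schwartz kernel $cK$, and
$$\|T\|_{\mathrm{HS}}^2=c^2\|K\|_2^2=\int_\omega|\psi|^2\,d\lambda.\tag{11}$$

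**Smoothness.** By (6), the kernel of $\xi(g)T\xi(h)^*$ is
$$c\,e^{i\alpha(g,t)-i\alpha(h,s)}\,K\big(\beta(g,t),\beta(h,s)\big).$$
The map $\beta(g,\cdot)$ has the polynomial inverse $\beta(g^{-1},\cdot)$. Hence this kernel and all its derivatives in $(g,h)$ decay rapidly in $(t,s)$, locally uniformly in $(g,h)$. It is therefore a smooth function of $(g,h)$ with values in $L^2(\mathbb R^{2d})$. Thus $T\in\mathbb B(\mathcal H_\xi)^\infty$.

**Inversion.** The operator $T$ is of trace class, because the Hermite coefficients of a Schwartz kernel are absolutely summable. Polarizing (11), we get for every $\chi\in\mathcal S(\omega)$
$$\int_\omega\psi\,\overline\chi\,d\lambda=\operatorname{Tr}\big[T\,\mathsf{Dep}_\xi(\chi)^*\big]=\int_\omega\operatorname{Tr}\big[T\,\xi(\exp Y)^*\big]\,\overline{\chi(Y)}\,d\lambda(Y).$$
The last trace is bounded and continuous in $Y$. Therefore
$$\operatorname{Tr}\big[T\,\xi(\exp Y)^*\big]=\psi(Y)\qquad\text{for all }Y\in\omega.\tag{12}$$
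The case $Y=0$ reads $\operatorname{Tr}\mathsf{Ped}_\xi(\Psi)=\int_\Omega\Psi\,d\gamma$, which confirms that $\gamma$ is normalized as in [MR].

**Part (i).** Take $\psi=\mathsf F(B|_{\Omega_\xi})$, so that $T=b(\xi)$. We have shown that $b(\xi)$ is smooth for every $\xi$. By Lemma 1 it equals $\widehat u(\xi)$ at every flat $\xi$. By Lemma 2, $b=\mathscr W(B)$ in $\mathscr S(\widehat G)$.

**Part (ii).** Put $B=\mathscr W^{-1}b$. By (i), the family $\mathsf{Ped}_\xi(B|_{\Omega_\xi})$ represents $b$. It is the only family of this form that does so, because $\mathscr W$ is injective. By (12),
$$\operatorname{Tr}\big[b(\xi)\,\xi(\exp Y)^*\big]=\mathsf F(B|_{\Omega_\xi})(Y).$$
Applying $\mathsf F^{-1}$ gives (4) for every $\xi$ and every $\eta\in\Omega_\xi$. ∎

## 6. The choice of representative is necessary

This section is not used in the proof. It shows that, even for an admissible group, $b(\xi)$ cannot be identified with the integral (2) at every $\xi$, as the introduction of [MR] suggests. This is consistent with Ludwig's characterization of affine orbits [Lu], recalled in [MR, Remark 3.7].

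Take the algebra of [MR, §7.3], with basis $E_0,\dots,E_4$ and nonzero brackets
$$[E_4,E_3]=E_2,\qquad[E_4,E_2]=E_1,\qquad[E_4,E_1]=[E_3,E_2]=E_0.$$
The orbit of $E_0^*$ is flat, so the group is admissible. In the coordinates $\eta_j=\eta(E_j)$, the orbit of $\ell=E_1^*$ is
$$\Omega=\{\eta_0=0,\ \eta_1=1,\ \eta_3=\eta_2^2/2\}.$$
Here $m=2$ and $k=4$. In the realization (8), the vectors $E_0,\dots,E_4$ act on $L^2(\mathbb R)$ as $0,\ i,\ it,\ it^2/2,\ d/dt$. With $\mu=t+x_4/2$, it follows that
$$\Big(\xi\big(\exp\textstyle\sum x_jE_j\big)f\Big)(t)=e^{i\left(x_1+x_2\mu+x_3(\mu^2/2+x_4^2/24)\right)}f(t+x_4).$$
Fourier inversion in $x_0,\dots,x_3$ shows that $\widehat u(\xi)$ has the kernel
$$\frac1{2\pi}\int_{\mathbb R}e^{i(t-s)\rho}\,B\Big(0,\,1,\,\mu,\,\frac{\mu^2}2+\frac{(t-s)^2}{24},\,\rho\Big)\,d\rho,\qquad\mu=\frac{t+s}2.$$

Choose $B(\eta)=(\eta_3-\eta_2^2/2)\,e^{-|\eta|^2}$. Then $B|_\Omega=0$, but this kernel is a Schwartz function that is positive for $t\ne s$. Hence $\widehat u(\xi)\ne\mathsf{Ped}_\xi(B|_\Omega)$.

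By Lemma 3, $\widehat u(\xi)=\mathsf{Ped}_\xi(\Psi)$ for some nonzero $\Psi\in\mathcal S(\Omega)$. If $\widehat u(\xi)$ is substituted for $b(\xi)$ in (4), the right side equals $\Psi(\eta)$ by (12), while the left side vanishes on $\Omega$. So both parts of the theorem fail under that reading.
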